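\documentclass[oneside]{amsart}
\usepackage{amssymb,enumitem,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlemma}[thm]{Main Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\loc}{\operatorname{loc}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title{Exact saturation in pseudo-elementary classes for simple theories, in ZFC}
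\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C45, 03C50, 03C55}

\begin{abstract}
Kaplan, Ramsey and Shelah proved that a simple unstable theory $T$ has PC-exact saturation at every singular $\kappa>|T|$ of cofinality at least $\kappa(T)$, provided that $2^{\kappa}=\kappa^{+}$ and $\square_{\kappa}$ hold. We prove this in ZFC, with no restriction on the size of $T$ or of its expansion. As a consequence, we determine the cardinals $\kappa\geq2^{\aleph_{0}}$ at which a countable simple theory has PC-exact saturation, and the characterizations of supersimple and supershort theories by exact saturation become theorems of ZFC. Our models are unions of elementary chains of length $\cf(\kappa)$, and in this form the theorem fails for every non-simple theory.
\end{abstract}

\maketitle

\section{Introduction}

The complexity of a theory is often visible in the ways its models can fail to be saturated. A delicate test of this kind asks whether saturation can be stopped at a prescribed cardinal: a theory has \emph{exact saturation} at $\kappa$ if it has a model which is $\kappa$-saturated but not $\kappa^{+}$-saturated. The interesting case is that of singular $\kappa$, where, for example, every $\kappa$-saturated dense linear order is $\kappa^{+}$-saturated. For simple unstable theories, the general constructions of exactly saturated models at singular cardinals have relied on axioms beyond ZFC. In this paper we give a construction which needs none.

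Kaplan, Shelah and Simon \cite[Theorem 3.3]{KSS17} showed that a simple theory $T$ has exact saturation at a singular $\kappa$ with $\cf(\kappa)>|T|$, assuming $2^{\kappa}=\kappa^{+}$ and Jensen's principle $\square_{\kappa}$. Under the same two assumptions, Kaplan, Ramsey and Shelah extended this to unshreddable theories with the independence property \cite[Theorem 3.9]{KRS21}. In connection with the interpretability order, Malliaris and Shelah \cite[Section 9]{MS17} considered the stronger property of \emph{PC-exact saturation}. Here the model is required to expand to a model of a given $T_{1}\supseteq T$ with $|T_{1}|=|T|$. They proved that it fails at singular cardinals for theories with SOP$_{2}$, and asked about the random graph. The answer came in \cite[Theorem 4.1]{KRS23}: a simple unstable $T$ has PC-exact saturation at a singular $\kappa$ whenever
\[
\kappa(T)\leq\cf(\kappa),\qquad|T|<\kappa,\qquad2^{\kappa}=\kappa^{+}\qquad\text{and}\qquad\square_{\kappa}.
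\]
The last two assumptions are substantial. The first of them fails when the continuum exceeds $\kappa^{+}$, and by a theorem of Solovay the second fails everywhere above a supercompact cardinal.

Our main result, Theorem \ref{thm:main}, is that $\kappa(T)\leq\cf(\kappa)$ alone suffices, and that $T_{1}$ may have any cardinality. In particular, $T_{1}$ may be the elementary diagram of an arbitrary expansion of an arbitrary model of $T$. For countable simple unstable theories the one remaining hypothesis is necessary, by \cite[Theorem 4.8]{KRS23}. As far as we know, the ZFC statement is new both for the random graph (with general $T_{1}$) and for $T_{1}=T$ (with general simple $T$).

In the earlier proofs, the model is assembled from approximations of size $\kappa$, each filtered by smaller sets. Cardinal arithmetic keeps the length of the construction down to $\kappa^{+}$, and the square sequence carries the filtrations through limit stages. We instead give each generator of the model a \emph{support}, which is never changed afterwards, and require that there be arrays of copies of the model in which each generator depends only on the coordinates in its support. This requirement has finite character, so it survives all limit stages, whatever the size of the model. The work is then in realizing one more type.

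Several ingredients are inherited. The idea of omitting a type given by the independence property, split into blocks of increasing regular lengths, is from \cite{KSS17}. The idea of amalgamating many conjugates of a type by the independence theorem and then applying Ramsey's theorem is from \cite[Main Lemma 4.3]{KRS23}. Lemma \ref{lem:action} is an argument in the style of Ehrenfeucht and Mostowski \cite{EM56}; Malliaris and Shelah \cite{MS19} used generalized Ehrenfeucht--Mostowski models to control the saturation of reducts. What we add is the system of supports, and the local character argument which lets us treat all the blocks at once.

Section \ref{sec:prelim} collects background. In Section \ref{sec:arrays} we introduce supports and arrays, and in Section \ref{sec:simple} we prove the main theorem and deduce the classification for countable simple theories (Corollary \ref{cor:countable}). Section \ref{sec:local} treats local saturation. In Section \ref{sec:final} we show that models of the kind we build cannot in general be found for non-simple theories. The question from \cite{KRS23} about NSOP$_{1}$ theories is not settled here.

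\section{Preliminaries}\label{sec:prelim}

\subsection{Exact saturation and its variants}

Throughout, $T$ is a complete $L$-theory with infinite models, and $T_{1}\supseteq T$ is a consistent theory in a language $L_{1}\supseteq L$. We write $|T|$ for $|L|+\aleph_{0}$, and likewise for $T_{1}$. All $L$-types are in finitely many variables. We follow the terminology of \cite{KRS23}, whose results we cite by their numbers in the arXiv version.

\begin{defn}
A \emph{local type} is a complete $\Delta$-type for some finite set of formulas $\Delta$. A model is \emph{$\kappa$-locally saturated} if it realizes all local types over its subsets of size less than $\kappa$.

The theory $T$ has \emph{PC-exact saturation} at $\kappa$ if every $T_{1}\supseteq T$ with $|T_{1}|=|T|$ has a model whose $L$-reduct is $\kappa$-saturated but not $\kappa^{+}$-saturated. \emph{Local PC-exact saturation} is defined in the same way, with local saturation in both places.
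\end{defn}

Let $\kappa(T)$ be the least infinite cardinal such that every complete type over any set $A$ does not fork over some subset of $A$ of size less than $\kappa(T)$. Define $\kappa_{\loc}(T)$ in the same way using local types. If $T$ is simple, then $\kappa_{\loc}(T)\leq\kappa(T)\leq|T|^{+}$. The theory is \emph{supersimple} if $\kappa(T)=\aleph_{0}$, and \emph{supershort} \cite{CW02} if $\kappa_{\loc}(T)=\aleph_{0}$.

The following ZFC results are needed only for the applications.

\begin{fact}\label{fact:known}
\leavevmode
\begin{enumerate}
\item \cite[Proposition 2.6]{KRS23} An unstable $T$ has PC-exact saturation at all regular $\kappa>|T|$.
\item \cite[Corollary 3.11]{KRS23} A countable stable $T$ has PC-exact saturation at $\kappa\geq2^{\aleph_{0}}$ iff it is stable in $\kappa$.
\item \cite[Theorem 4.8]{KRS23} If $T$ is unstable and not supersimple, and $\kappa\geq|T|$ is singular of cofinality $\omega$, then $T$ does not have PC-exact saturation at $\kappa$.
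\item \cite[Theorem 5.5]{KRS23} A stable $T$ has local PC-exact saturation at all $\kappa\geq|T|$.
\item \cite[proof of Theorem 5.12]{KRS23} If $T$ is not supershort, and $\kappa>|T|$ is singular of cofinality $\omega$, then $T$ does not have local PC-exact saturation at $\kappa$.
\end{enumerate}
\end{fact}

The theorem cited in (5) is an equivalence stated under $2^{\kappa}=\kappa^{+}$ and $\square_{\kappa}$. The direction quoted is proved there by the argument for (3), and uses neither assumption.

\subsection{Forking in simple theories}

Forking, and the symbol $\ind$, always refer to $T$ and never to $T_{1}$. A set of formulas which does not fork over some set is in particular consistent. For simple $T$ we freely use the standard properties of forking: invariance, monotonicity, finite character, extension, symmetry and transitivity. We also use that a type finitely satisfiable in $B$ does not fork over $B$, and that a simple unstable theory has the independence property. See \cite[Chapters 7 and 8]{TZ12}.

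\begin{fact}[Independence theorem; \cite{KP97}, {\cite[Theorem 7.3.11]{TZ12}}]\label{fact:IT}
Suppose that $T$ is simple, $B$ is a model and $C_{0}\ind_{B}C_{1}$. If $p_{0}$ and $p_{1}$ are complete types over $BC_{0}$ and $BC_{1}$ which do not fork over $B$ and have the same restriction to $B$, then $p_{0}\cup p_{1}$ does not fork over $B$.
\end{fact}

\begin{lem}\label{lem:IT}
Suppose that $T$ is simple, $B$ is a model, and $C_{l}\ind_{B}\bigcup_{m>l}C_{m}$ for all $l<\omega$. Let $p_{l}$ be complete types over $BC_{l}$ which do not fork over $B$ and have a common restriction to $B$. Then $\bigcup_{l<\omega}p_{l}$ does not fork over $B$.
\end{lem}

\begin{proof}
By finite character it suffices to show, for fixed $n$ and by downward induction on $l\leq n$, that $\bigcup_{l\leq m\leq n}p_{m}$ does not fork over $B$. For the induction step, extend $\bigcup_{l<m\leq n}p_{m}$ to a complete type over $B\cup\bigcup_{l<m\leq n}C_{m}$ which does not fork over $B$, and apply Fact \ref{fact:IT} to this type and $p_{l}$.
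\end{proof}

\section{Supports and arrays}\label{sec:arrays}

In this section and the next we assume that $T_{1}$ is complete and has Skolem functions, which can be arranged without changing $|T_{1}|$. We work in a monster model $\Mon_{1}$ of $T_{1}$ and write $\Sk(A)$ for the Skolem hull of $A$. Simplicity plays no role in this section.

Fix a singular cardinal $\kappa$ and let $\mu=\cf(\kappa)$. Choose regular cardinals $\lambda_{i}<\kappa$, for $i<\mu$, which are cofinal in $\kappa$ and satisfy
\[
\lambda_{i}>\mu+\sum_{j<i}\lambda_{j}.
\]
We may take $\lambda_{0}$ to be above any given cardinal less than $\kappa$.

\subsection{Description of the class $\cC$}

Let $K_{i}=\{i\}\times\lambda_{i}$, ordered by the second coordinate, and let $K=\bigcup_{i<\mu}K_{i}$. We call the sets $K_{i}$ \emph{blocks}.

\begin{defn}
A \emph{support} is a set $S\subseteq K$ such that $S\cap K_{i}$ is an initial segment of $K_{i}$ for all $i<\mu$, and $S\cap K_{i}\neq K_{i}$ for all sufficiently large $i<\mu$.
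\end{defn}

Since $\mu$ and the $\lambda_{i}>\mu$ are regular, a union of fewer than $\mu$ supports is a support.

Fix a finite tuple of variables $y$, and pairwise disjoint copies $y_{k,\varepsilon}$ of it for $k\in K$ and $\varepsilon\in\{1,2\}$. Let $Y$ be the set of variables occurring in these copies. Let
\[
P=\{(m,n):1\leq m<n<\omega\}.
\]
For $u\subseteq K$, $s\in P^{u}$ and $k\in u$, write $s(k)=(s(k)_{1},s(k)_{2})$.

\begin{defn}
A \emph{system} is a triple $(X,\bar{S},\pi)$, where $X\supseteq Y$ is a set of variables, $\pi$ is a set of $L_{1}$-formulas with free variables in $X$, and $\bar{S}=\langle S_{x}:x\in X\rangle$ is a family of supports such that $S_{x}=\{i\}\times(\alpha+1)$ whenever $x$ occurs in $y_{(i,\alpha),\varepsilon}$. The system is \emph{complete} if $\pi$ is a complete $L_{1}$-type in $X$.

For finite $u\subseteq K$, a \emph{$u$-array} for the system is a family $\langle e_{s}:s\in P^{u}\rangle$ of realizations $e_{s}:X\to\Mon_{1}$ of $\pi$ such that:
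\begin{enumerate}[label=(A\arabic*)]
\item if $x\in X$ and $s,s'$ agree on $u\cap S_{x}$, then $e_{s}(x)=e_{s'}(x)$;
\item if $k\in u$ and $s(k)_{\varepsilon}=s'(k)_{\delta}$, then $e_{s}(y_{k,\varepsilon})=e_{s'}(y_{k,\delta})$.
\end{enumerate}
Let $\cC$ be the class of systems which have a $u$-array for every finite $u\subseteq K$. One system \emph{extends} another if each of its three components does.
\end{defn}

The next lemma is all that we need at limit stages.

\begin{lem}\label{lem:union}
The union of a nonempty increasing chain of members of $\cC$ belongs to $\cC$.
\end{lem}

\begin{proof}
A $u$-array is a realization of a set of formulas in variables indexed by $X\times P^{u}$: one copy of $\pi$ for each $s$, together with the equations in (A1) and (A2). For the union of a chain, this set is the increasing union of the corresponding sets for its members. Apply compactness.
\end{proof}

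\subsection{Properties of $\cC$}

It is convenient to replace the arrays by a single group action. Let $\Gamma$ be the group of increasing piecewise linear bijections of $\mathbb{Q}$ with finitely many pieces and rational breakpoints. It is countable. For $(m,n)\in P$, fix $\sigma_{(m,n)}\in\Gamma$ which fixes every rational $\leq0$ and sends $1$ to $m$ and $2$ to $n$.

Let $G$ be the group, under pointwise composition, of all functions $g:K\to\Gamma$ such that $g(k)=\id$ outside finitely many blocks, and each block is a finite union of intervals on which $g$ is constant. In particular, each $g\in G$ has finite range. Let $G_{i}$ be the subgroup of those $g$ which are trivial outside $K_{i}$, and $G_{<i}$ the subgroup of those which are trivial outside $\bigcup_{j<i}K_{j}$. Then $|G_{i}|=\lambda_{i}$, and hence
\begin{equation}\label{eq:size}
|G_{<i}|<\lambda_{i}.
\end{equation}

\begin{lem}\label{lem:action}
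Let $(X,\bar{S},\pi)\in\cC$. There are a model $N\prec\Mon_{1}$, a realization $e:X\to N$ of $\pi$, and an action of $G$ on $N$ by $L_{1}$-automorphisms such that, for all $g,h\in G$:
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item if $x\in X$ and $g(k),h(k)$ agree on $\{1,2\}$ for all $k\in S_{x}$, then $ge(x)=he(x)$;
\item if $k\in K$ and $g(k)(\varepsilon)=h(k)(\delta)$, where $\varepsilon,\delta\in\{1,2\}$, then $ge(y_{k,\varepsilon})=he(y_{k,\delta})$.
\end{enumerate}
If the system is complete, $e$ can be any prescribed realization of $\pi$.
\end{lem}

\begin{proof}
Take variables $x^{g}$ for $x\in X$ and $g\in G$. Let $\Sigma$ consist of:
\begin{enumerate}[label=(\roman*)]
\item for each $g$, the copy of $\pi$ in the variables $x^{g}$;
\item the equations $x^{g}=x^{h}$, for $x,g,h$ as in (B1);
\item the equations $y_{k,\varepsilon}^{g}=y_{k,\delta}^{h}$, for $k,\varepsilon,\delta,g,h$ as in (B2);
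\item the formulas $\theta(x_{1}^{g_{1}},\dots,x_{n}^{g_{n}})\leftrightarrow\theta(x_{1}^{hg_{1}},\dots,x_{n}^{hg_{n}})$, for $\theta\in L_{1}$, $x_{j}\in X$ and $h,g_{j}\in G$.
\end{enumerate}
We show that every finite $\Sigma_{0}\subseteq\Sigma$ is consistent. Let $u$ be the finite set of those $k$ for which an equation of kind (iii) occurs in $\Sigma_{0}$, and take a $u$-array $\langle e_{s}:s\in P^{u}\rangle$. Let $F\subseteq G$ be the finite set of superscripts in $\Sigma_{0}$, and put
\[
R=\{g(k)(\varepsilon):g\in F,\ k\in u,\ \varepsilon\in\{1,2\}\}.
\]

After enumerating $u$, we can regard $(s_{1},\dots,s_{n})\in(P^{u})^{n}$ as a tuple of $2n|u|$ integers. By Ramsey's theorem there is an infinite set $H$ of positive integers with the following property. For each $\theta,x_{1},\dots,x_{n}$ from an instance of (iv) in $\Sigma_{0}$, and all $s_{1},\dots,s_{n}$ with entries in $H$, the truth value of $\theta(e_{s_{1}}(x_{1}),\dots,e_{s_{n}}(x_{n}))$ depends only on the order type of this tuple of integers.

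Choose strictly increasing maps $\rho_{k}:R\to H$, for $k\in u$, whose ranges lie in pairwise disjoint intervals. For $g\in F$ define $s_{g}\in P^{u}$ by
\[
s_{g}(k)=\bigl(\rho_{k}(g(k)(1)),\ \rho_{k}(g(k)(2))\bigr),
\]
and interpret $x^{g}$ as $e_{s_{g}}(x)$. The formulas of $\Sigma_{0}$ of kind (i) hold because $e_{s_{g}}$ realizes $\pi$. Those of kinds (ii) and (iii) hold by (A1) and (A2). Those of kind (iv) hold because each $h(k)$ is increasing, so that $(s_{g_{1}},\dots,s_{g_{n}})$ and $(s_{hg_{1}},\dots,s_{hg_{n}})$ have the same order type.

Now let $\langle c_{x}^{g}\rangle$ realize $\Sigma$ and let $N$ be its Skolem hull. By (iv), for each $h\in G$ the map $c_{x}^{g}\mapsto c_{x}^{hg}$ is a well-defined elementary permutation of the generators of $N$. It extends uniquely to an automorphism of $N$, and this defines the action. Put $e(x)=c_{x}^{1}$, where $1$ is the identity of $G$. Then (B1) and (B2) follow from (ii) and (iii). For the last assertion, conjugate by an automorphism of $\Mon_{1}$.
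\end{proof}

\begin{cor}\label{cor:basic}
\leavevmode
\begin{enumerate}
\item Every member of $\cC$ extends to a complete member of $\cC$ with the same variables.
\item Suppose that $(X,\bar{S},\pi)\in\cC$ is complete, $e$ realizes $\pi$, and $k\in K$. Then $e(y_{k,1})$ and $e(y_{k,2})$ have the same $L_{1}$-type over $\Sk(\{e(x):k\notin S_{x}\})$.
\end{enumerate}
\end{cor}

\begin{proof}
In both parts, apply Lemma \ref{lem:action}.

(1) Replace $\pi$ by the complete type of $e$. Given a finite $u$ and $s\in P^{u}$, let $g_{s}(k)=\sigma_{s(k)}$ for $k\in u$ and $g_{s}(k)=\id$ otherwise. By (B1) and (B2), the maps $x\mapsto g_{s}e(x)$ form a $u$-array.

(2) Let $g(k)=\sigma_{(2,3)}$, and let $g$ be trivial elsewhere. By (B1), $g$ fixes every $e(x)$ with $k\notin S_{x}$. By (B2), $ge(y_{k,1})=e(y_{k,2})$.
\end{proof}

\section{PC-exact saturation for simple and supersimple theories in ZFC}\label{sec:simple}

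\subsection{Simple theories}

We now prove the main theorem.

\begin{thm}\label{thm:main}
Let $T$ be a complete simple unstable $L$-theory, and let $\kappa$ be a singular cardinal with $\kappa(T)\leq\cf(\kappa)$. Then every $T_{1}\supseteq T$, of any cardinality, has a model $M$ whose $L$-reduct is $\kappa$-saturated but not $\kappa^{+}$-locally saturated. In particular, $T$ has PC-exact saturation at $\kappa$.

Moreover, $M$ can be chosen to have size at most $2^{\kappa+|T_{1}|}$ and to be the union of an increasing chain $\langle M_{i}:i<\cf(\kappa)\rangle$ of proper $L_{1}$-elementary submodels.
\end{thm}

With Section \ref{sec:local} in mind, we assume for the time being only that $T$ is simple and $\kappa(T)<\kappa$. We keep the notation of Section \ref{sec:arrays}, with $\lambda_{0}\geq\kappa(T)$.

\begin{defn}
A partial $L$-type $p$ is \emph{admissible over $M$} if there are $D\subseteq C\subseteq M$, with $|C|<\kappa$ and $|D|<\mu$, such that $p$ is over $C$ and does not fork over $D$.
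\end{defn}

\begin{mainlemma}\label{lem:main}
Suppose that $(X,\bar{S},\pi)\in\cC$ is complete, $e$ realizes $\pi$, and $M=\Sk(e(X))$. Let $p(z)$ be admissible over $M$, where $z$ is a finite tuple of variables not in $X$. Then the system extends to a complete $(X\cup z,\bar{S}',\pi')\in\cC$, and $e$ extends to a realization $e'$ of $\pi'$, in such a way that $e'(z)$ realizes $p$.
\end{mainlemma}

\begin{proof}
Let $D\subseteq C$ witness admissibility. Take $N\supseteq M$ and an action of $G$ as in Lemma \ref{lem:action}, for the given $e$. As $G$ acts by elementary maps, it preserves forking among subsets of $N$. By (B1):
\begin{itemize}
\item[$(\star)$] If $g(k)$ and $h(k)$ agree on $\{1,2\}$ for all $k\in K$, then $g$ and $h$ agree on $M$.
\end{itemize}

We first choose the support of $z$. Since $|D|<\mu$, there is a support $S^{*}$ such that $D\subseteq\Sk(\{e(x):S_{x}\subseteq S^{*}\})$. Fix $i_{*}<\mu$ such that $|C|<\lambda_{i_{*}}$ and $S^{*}\cap K_{i}\neq K_{i}$ for all $i\geq i_{*}$. For $i\geq i_{*}$ let
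\[
C_{i}=\bigcup_{g\in G_{<i}}gC.
\]
Then $|C_{i}|<\lambda_{i}$ by (\ref{eq:size}). Note also that $gC_{i}\subseteq C_{j}$ whenever $g\in G_{i}$ and $i<j$.

For $\gamma<\lambda_{i}$, call $h\in G$ \emph{$(i,\gamma)$-negative} if $h(i,\beta)(2)<0$ for all $\beta\in[\gamma,\lambda_{i})$, and let
\[
B_{i,\gamma}=\Sk\Bigl(\bigcup\{hM:h\text{ is }(i,\gamma)\text{-negative}\}\Bigr).
\]
These are elementary submodels of $N$, increasing with $\gamma$. Let $B_{i}=\bigcup_{\gamma<\lambda_{i}}B_{i,\gamma}$.

Consider the element of $G_{i}$ whose value at $(i,\beta)$ is $\id$ for $\beta<\gamma$ and is translation by $-3$ for $\beta\geq\gamma$. It is $(i,\gamma)$-negative. If $S^{*}\cap K_{i}\subseteq\{i\}\times\gamma$, then it fixes $D$ pointwise by (B1). Thus $D\subseteq B_{i,\gamma}$ for all large $\gamma<\lambda_{i}$.

Each finite tuple from $C_{i}$ is independent from $B_{i}$ over a subset of $B_{i}$ of size less than $\kappa(T)\leq\lambda_{i}$. There are fewer than $\lambda_{i}$ such tuples and $\lambda_{i}$ is regular, so we can choose $\alpha_{i}<\lambda_{i}$ with
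\begin{equation}\label{eq:local}
D\subseteq B_{i,\alpha_{i}}\qquad\text{and}\qquad C_{i}\ind_{B_{i,\alpha_{i}}}B_{i}.
\end{equation}
Extend $\bar{S}$ to $\bar{S}'$ by giving each variable of $z$ the support
\[
S_{z}=\bigcup_{i<i_{*}}K_{i}\ \cup\bigcup_{i_{*}\leq i<\mu}(\{i\}\times\alpha_{i}).
\]

The first claim deals with a single block. Its group elements have prescribed values up to a certain point of the block. We use the rest of the block to make the conjugates of $C_{i}$ independent.

\begin{claim}\label{claim:block}
Let $i\geq i_{*}$, let $v\subseteq K_{i}\setminus S_{z}$ be finite and nonempty, and let $\gamma$ be least such that $v\subseteq\{i\}\times\gamma$. There are $g_{s}\in G_{i}$, for $s\in P^{v}$, such that:
\begin{enumerate}[label=(\alph*)]
\item $g_{s}(k)=\sigma_{s(k)}$ for $k\in v$, and $g_{s}(k)=\id$ for $k\in(\{i\}\times\gamma)\setminus v$;
\item if $r(z)$ is a partial $L$-type over $C_{i}$ which does not fork over $D$, then $\bigcup_{s\in P^{v}}g_{s}r$ does not fork over $D$.
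\end{enumerate}
\end{claim}

\begin{proof}
Note that $\alpha_{i}<\gamma<\lambda_{i}$. Enumerate $P^{v}$ without repetitions as $\langle s_{l}:l<\omega\rangle$, and write $g_{l}$ for $g_{s_{l}}$. Define $g_{l}$ on $\{i\}\times\gamma$ by (a), and put
\[
g_{l}(i,\beta)=\sigma_{(2l+1,\,2l+2)}\qquad\text{for }\gamma\leq\beta<\lambda_{i}.
\]
Every value of $g_{l}$ fixes all rationals $\leq0$. Let $B=B_{i,\alpha_{i}}$ and $B'=B_{i,\gamma}$, so that $B\subseteq B'$.

First, $g_{l}$ fixes $B$ pointwise. Indeed, let $h$ be $(i,\alpha_{i})$-negative. If $k=(i,\beta)$ with $\beta\geq\alpha_{i}$, then $h(k)(1)<h(k)(2)<0$, and $g_{l}(k)$ fixes these two numbers. For all other $k$ we have $g_{l}(k)=\id$. So $g_{l}h$ and $h$ agree on $M$ by $(\star)$.

Next, $g_{l}B'=B'$, because $h$ is $(i,\gamma)$-negative iff $g_{l}h$ is. By (\ref{eq:local}) we have $C_{i}\ind_{B}B'$, and applying $g_{l}$ gives
\begin{equation}\label{eq:first}
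g_{l}C_{i}\ind_{B}B'.
\end{equation}

Let $E_{l}=\bigcup_{m>l}g_{m}C_{i}$. We show that the type of any finite tuple $c$ from $g_{l}C_{i}$ over $B'E_{l}$ is finitely satisfiable in $B'$. Let $b$ and $c'$ be finite tuples from $B'$ and $E_{l}$. There are $(i,\gamma)$-negative $h_{1},\dots,h_{n}$ such that $b$ lies in $\Sk(h_{1}M\cup\dots\cup h_{n}M)$. As each $h_{j}$ has finite range, there is a rational $q<0$ with $h_{j}(i,\beta)(2)\leq q$ for all $j$ and all $\beta\geq\gamma$. Choose $\tau\in\Gamma$ which is the identity on $(-\infty,q]$ and on $[2l+3,\infty)$, and which sends $2l+2$ to $q/2$. Let $t\in G_{i}$ have value $\id$ at $(i,\beta)$ for $\beta<\gamma$, and value $\tau$ for $\beta\geq\gamma$. Then:
\begin{itemize}
\item By $(\star)$, $th_{j}$ and $h_{j}$ agree on $M$ for each $j$. Hence $tb=b$.
\item Let $m>l$ and $h\in G_{<i}$. For $\beta\geq\gamma$, the map $(g_{m}h)(i,\beta)$ sends $\{1,2\}$ into $[2l+3,\infty)$. By $(\star)$, $tg_{m}h$ and $g_{m}h$ agree on $M$. Hence $tc'=c'$.
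\item Let $h\in G_{<i}$. For $\beta\geq\gamma$ we have $(tg_{l}h)(i,\beta)(2)=q/2<0$, so $tg_{l}h$ is $(i,\gamma)$-negative. Hence $tc$ lies in $B'$.
\end{itemize}
So $tc$ is a tuple from $B'$ with the same type as $c$ over $bc'$, as required. Therefore $g_{l}C_{i}\ind_{B'}E_{l}$. By (\ref{eq:first}) and transitivity,
\[
g_{l}C_{i}\ind_{B}\ \bigcup_{m>l}g_{m}C_{i}\qquad\text{for all }l<\omega.
\]

Now let $r$ be as in (b). Extend it to a complete $L$-type $r'$ over $BC_{i}$ which does not fork over $D$. Since $D\subseteq B$ and each $g_{l}$ fixes $B$ pointwise, the types $g_{l}r'$ do not fork over $B$, and they all restrict to $r'|_{B}$. By Lemma \ref{lem:IT}, their union has a realization $d$ with $d\ind_{B}\bigcup_{l}g_{l}C_{i}$. As $d$ realizes $r'|_{B}$, we also have $d\ind_{D}B$. Transitivity gives (b).
\end{proof}

Write the parameters of $p$ as Skolem terms in $e(X)$. This turns $p$ into a set of $L_{1}$-formulas in the variables $X\cup z$. Let $\pi^{*}$ be the union of this set with $\pi$.

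\begin{claim}
$(X\cup z,\bar{S}',\pi^{*})\in\cC$.
\end{claim}

\begin{proof}
Let $u\subseteq K$ be finite. Put $w=u\cap S_{z}$, and write $u\setminus w=v_{1}\cup\dots\cup v_{n}$, where $\emptyset\neq v_{j}\subseteq K_{i_{j}}$ and $i_{*}\leq i_{1}<\dots<i_{n}$ (possibly $n=0$). Let $\langle g_{s}^{j}:s\in P^{v_{j}}\rangle$ be given by Claim \ref{claim:block} for $v_{j}$. Define
\[
r_{0}=p,\qquad r_{j}=\bigcup_{s\in P^{v_{j}}}g_{s}^{j}r_{j-1}\quad(1\leq j\leq n).
\]
Because the blocks are taken in increasing order, $r_{j-1}$ is over $C_{i_{j}}$. By Claim \ref{claim:block}(b) and induction, no $r_{j}$ forks over $D$. Let $d$ realize $r_{n}$. For $s\in P^{u}$ put
\[
g_{s}=g_{s\restriction v_{n}}^{n}\cdots g_{s\restriction v_{1}}^{1}.
\]
Then $d$ realizes $g_{s}p$ for every $s\in P^{u}$.

For $s\in P^{w}$, let $h_{s}(k)=\sigma_{s(k)}$ for $k\in w$ and $h_{s}(k)=\id$ otherwise. Choose an automorphism $\hat{h}_{s}$ of $\Mon_{1}$ extending the action of $h_{s}$ on $N$. For $s\in P^{u}$, let $f_{s}=h_{s\restriction w}\,g_{s}$ and define
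\[
e_{s}(x)=f_{s}e(x)\quad(x\in X),\qquad e_{s}(z)=\hat{h}_{s\restriction w}(d).
\]
The restriction of $e_{s}$ to $X$ realizes $\pi$, and $e_{s}(z)$ realizes $f_{s}p$. So $e_{s}$ realizes $\pi^{*}$.

Since $w\cap K_{i_{j}}$ lies below $v_{j}$, Claim \ref{claim:block}(a) shows that the values of $f_{s}$ are as follows.
\begin{itemize}
\item If $k\in u$, then $f_{s}(k)=\sigma_{s(k)}$.
\item If $k\in K_{i_{j}}$ lies above all of $v_{j}$, then $f_{s}(k)$ depends only on $s\restriction v_{j}$.
\item In all other cases, $f_{s}(k)=\id$.
\end{itemize}
The first of these and (B2) give (A2). Condition (A1) holds for the variables of $z$, since $e_{s}(z)$ depends only on $s\restriction w$. Finally, let $x\in X$, and suppose that $s,s'$ agree on $u\cap S_{x}$. If some $k\in S_{x}\cap K_{i_{j}}$ lies above all of $v_{j}$, then $v_{j}\subseteq S_{x}$, because $S_{x}\cap K_{i_{j}}$ is an initial segment; hence $s\restriction v_{j}=s'\restriction v_{j}$. It follows that $f_{s}(k)=f_{s'}(k)$ for every $k\in S_{x}$. By (B1), $e_{s}(x)=e_{s'}(x)$.
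\end{proof}

By Corollary \ref{cor:basic}(1), there is a complete $\pi'\supseteq\pi^{*}$ with $(X\cup z,\bar{S}',\pi')\in\cC$. Since $\pi$ is complete, $e$ extends to a realization $e'$ of $\pi'$, and then $e'(z)$ realizes $p$.
\end{proof}

\begin{prop}\label{prop:model}
Suppose that $T$ is simple, $\varphi(z,y)\in L$ has the independence property, and $\kappa>\kappa(T)$ is singular of cofinality $\mu$. Then $T_{1}$ has a model $M$ of size at most $2^{\kappa+|T_{1}|}$ such that:
\begin{enumerate}
\item $M$ realizes every type which is admissible over $M$.
\item $M$ is the union of an elementary chain $\langle M_{i}:i<\mu\rangle$. There are sets $q_{i}(z)$, each consisting of fewer than $\kappa$ instances of $\varphi$ and $\neg\varphi$ over $M_{0}$, such that $\bigcup_{i<\mu}q_{i}$ is consistent and $q_{i}$ is not realized in $M_{i}$.
\item $M\restriction L$ is not $\kappa^{+}$-locally saturated.
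\end{enumerate}
\end{prop}

\begin{proof}
Use the tuple $y$ of $\varphi$ to define $Y$. Consider the system with variables $Y$, their prescribed supports, and the formulas
\[
\exists z\bigwedge_{k\in v}\bigl(\varphi(z,y_{k,1})\wedge\neg\varphi(z,y_{k,2})\bigr),\qquad v\subseteq K\text{ finite}.
\]
By the independence property and compactness, there are tuples $a_{k,n}$, for $k\in K$ and $1\leq n<\omega$, such that every assignment of truth values to the formulas $\varphi(z,a_{k,n})$ is consistent. For finite $u$ and $s\in P^{u}$, let $e_{s}(y_{k,\varepsilon})$ be $a_{k,s(k)_{\varepsilon}}$ if $k\in u$, and $a_{k,\varepsilon}$ otherwise. This is a $u$-array, so the system belongs to $\cC$. By Corollary \ref{cor:basic}(1), it extends to a complete $(X_{0},\bar{S}_{0},\pi_{0})\in\cC$ with $X_{0}=Y$.

Let $\chi=2^{\kappa+|T_{1}|}$. We build an increasing continuous chain of complete systems $(X_{\xi},\bar{S}_{\xi},\pi_{\xi})\in\cC$, for $\xi\leq\kappa^{+}$, with $|X_{\xi}|\leq\chi$, together with an increasing chain of realizations $e^{\xi}$ of the $\pi_{\xi}$. Start with any realization $e^{0}$ of $\pi_{0}$, and use Lemma \ref{lem:union} at limits. Since $\chi^{\kappa}=\chi$, at most $\chi$ types are admissible over $\Sk(e^{\xi}(X_{\xi}))$, up to renaming variables. To pass from $\xi$ to $\xi+1$, realize them one after another by Main Lemma \ref{lem:main}, again taking unions at limits.

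Let $(X,\bar{S},\pi)$ and $e$ be the final system and realization, and put $M=\Sk(e(X))$. Every subset of $M$ of size less than $\kappa$ is contained in $\Sk(e^{\xi}(X_{\xi}))$ for some $\xi<\kappa^{+}$. This gives (1).

For (2), let
\begin{align*}
M_{i}&=\Sk\bigl(\{e(x):S_{x}\cap K_{j}\neq K_{j}\text{ for all }j\geq i\}\bigr),\\
q_{i}&=\{\varphi(z,e(y_{k,1})),\ \neg\varphi(z,e(y_{k,2})):k\in K_{i}\}.
\end{align*}
By the definition of a support, the $M_{i}$ form an elementary chain with union $M$, and $e(Y)\subseteq M_{0}$. The set $q=\bigcup_{i}q_{i}$ is consistent by the choice of $\pi_{0}$. A finite tuple $c$ from $M_{i}$ is generated by finitely many elements $e(x)$ whose supports meet $K_{i}$ in proper initial segments. Some $k\in K_{i}$ lies in none of these supports. By Corollary \ref{cor:basic}(2), $e(y_{k,1})$ and $e(y_{k,2})$ have the same type over $c$, so $c$ does not realize $q_{i}$.

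It follows that $M$ omits $q$, and hence omits any complete $\{\varphi\}$-type extending $q$ over the parameters of $q$. There are at most $\kappa$ of these parameters, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $T$ is simple and unstable, some formula has the independence property. Also $\kappa(T)\leq\mu<\kappa$. Take $M$ from Proposition \ref{prop:model}. Every complete $L$-type over a subset of $M$ of size less than $\kappa$ is admissible, because $\kappa(T)\leq\mu$. So $M\restriction L$ is $\kappa$-saturated, while it is not $\kappa^{+}$-locally saturated. In particular, each $q_{i}$ is realized in $M$, and hence $M_{i}\neq M$.
\end{proof}

\subsection{Supersimple theories and countable theories}

Theorem \ref{thm:main} and Fact \ref{fact:known}(3) give the ZFC version of \cite[Corollary 4.9]{KRS23}.

\begin{cor}\label{cor:super}
Let $T$ be unstable, and let $\kappa\geq|T|$ be singular of cofinality $\omega$. Then $T$ has PC-exact saturation at $\kappa$ iff $T$ is supersimple.
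\end{cor}

For countable simple theories we can now account for every cardinal from the continuum on.

\begin{cor}\label{cor:countable}
Let $T$ be a countable simple theory and let $\kappa\geq2^{\aleph_{0}}$. Then $T$ has PC-exact saturation at $\kappa$ iff at least one of the following holds:
\begin{enumerate}
\item $T$ is supersimple;
\item $T$ is unstable and $\cf(\kappa)>\omega$;
\item $T$ is stable and $\kappa^{\aleph_{0}}=\kappa$.
\end{enumerate}
For unstable $T$, the equivalence holds for all uncountable $\kappa$.
\end{cor}

\begin{proof}
Suppose that $T$ is stable. By the stability spectrum theorem \cite[Chapter III]{She90}, $T$ is stable in $\kappa$ iff it is superstable (equivalently, supersimple) or $\kappa^{\aleph_{0}}=\kappa$. Apply Fact \ref{fact:known}(2).

Suppose that $T$ is unstable and $\kappa$ is uncountable. If $\kappa$ is regular, use Fact \ref{fact:known}(1). If $\kappa$ is singular of uncountable cofinality, then $\kappa(T)\leq\aleph_{1}\leq\cf(\kappa)$ and Theorem \ref{thm:main} applies. If $\cf(\kappa)=\omega$, use Corollary \ref{cor:super}.
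\end{proof}

Together, the two corollaries show that an arbitrary countable theory has PC-exact saturation at a given $\kappa>2^{\aleph_{0}}$ of cofinality $\omega$ iff it is supersimple. This is \cite[Corollary 4.10]{KRS23} without $2^{\kappa}=\kappa^{+}$ and $\square_{\kappa}$.

\section{On local exact saturation}\label{sec:local}

The same construction removes the set-theoretic hypotheses from \cite[Theorems 5.6 and 5.12]{KRS23}.

\begin{thm}\label{thm:local}
Let $T$ be simple, and let $\kappa>|T|$ be singular with $\kappa_{\loc}(T)\leq\cf(\kappa)$. Then $T$ has local PC-exact saturation at $\kappa$.
\end{thm}

\begin{proof}
By Fact \ref{fact:known}(4) we may assume that $T$ is unstable. We have $\kappa(T)\leq|T|^{+}<\kappa$, so Proposition \ref{prop:model} applies to any $T_{1}\supseteq T$. Let $M$ be the resulting model. Every local type over a subset of $M$ of size less than $\kappa$ is admissible, since $\kappa_{\loc}(T)\leq\cf(\kappa)$. Thus $M\restriction L$ is $\kappa$-locally saturated but not $\kappa^{+}$-locally saturated.
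\end{proof}

\begin{cor}
Let $\kappa>|T|$ be singular of cofinality $\omega$. Then $T$ has local PC-exact saturation at $\kappa$ iff $T$ is supershort.
\end{cor}

\begin{proof}
Supershort theories are simple \cite[Claim 5.7]{KRS23}. Apply Theorem \ref{thm:local} and Fact \ref{fact:known}(5).
\end{proof}

\section{Final remarks and questions}\label{sec:final}

\subsection{Beyond simplicity}

Theorem \ref{thm:main}, with its last clause included, cannot be extended to any non-simple theory. The proof is a variant of the coding of sequences in \cite[Lemma 3.2]{KRS23}.

\begin{prop}\label{prop:nonsimple}
Suppose that $T$ is not simple and $\mu$ is an infinite regular cardinal. There is $T_{1}\supseteq T$ of size $|T|+\mu$ such that no model of $T_{1}$ with $\mu^{+}$-saturated $L$-reduct is the union of an increasing chain $\langle M_{i}:i<\mu\rangle$ of proper elementary submodels.
\end{prop}

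\begin{proof}
By Shelah's dichotomy (\cite[Theorem III.7.11]{She90}; see also \cite{KKS14}), some formula $\varphi(z,y)$ has TP$_{1}$ or TP$_{2}$. Let $\nu=2^{|T|+\mu}$. By compactness there are a model $N\models T$ with universe $\nu$, and tuples $a_{\eta}$ in $N$ for $\eta\in\nu^{i+1}$ and $i<\mu$, such that the formulas $\varphi(z,a_{\eta})$ along any branch are consistent and one of the following holds.
\begin{itemize}
\item[(TP$_{1}$)] $\varphi(z,a_{\eta})\wedge\varphi(z,a_{\rho})$ is inconsistent whenever $\eta,\rho$ are incomparable.
\item[(TP$_{2}$)] $a_{\eta}$ depends only on the length and last entry of $\eta$, and $\varphi(z,a_{\eta})\wedge\varphi(z,a_{\rho})$ is inconsistent whenever $\eta,\rho$ have the same length and different last entries.
\end{itemize}
For $d\in N^{|z|}$ and $i<\mu$, choose $\eta_{i}(d)\in\nu^{i}$. In the first case, require it to extend every $\eta$ of successor length at most $i$ for which $\varphi(d,a_{\eta})$ holds; these $\eta$ form a chain. For $m\in N$ let $f_{i}(d,m)=a_{\eta_{i}(d)^{\frown}\langle m\rangle}$. Let $r_{i}(d)$ be the common last entry of all $\eta\in\nu^{i+1}$ for which $\varphi(d,a_{\eta})$ holds, or $0$ if there are none. Let $T_{1}$ be the theory of $N$ expanded by all the $f_{i}$ and $r_{i}$. In both cases, the following hold in $N$, and hence in all models of $T_{1}$.
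\begin{enumerate}
\item If $\varphi(d',f_{i}(d,m))$ holds, then $r_{i}(d')=m$.
\item Suppose that $j_{1}<\dots<j_{n}<i$, each $b_{l}$ is in the range of $f_{j_{l}}$, and $\bigwedge_{l}\varphi(d,b_{l})$ holds. Then $\bigwedge_{l}\varphi(z,b_{l})\wedge\varphi(z,f_{i}(d,m))$ is consistent for every $m$.
\end{enumerate}

Suppose that $M=\bigcup_{i<\mu}M_{i}$ is a counterexample, and pick $m_{i}\in M\setminus M_{i}$. By induction on $i\leq\mu$, choose $d_{i}$ in $M$ realizing
\[
\{\varphi(z,f_{j}(d_{j},m_{j})):j<i\}.
\]
A finite subset of this set with largest index $j$ is consistent, by (2) applied to $d_{j}$. So $d_{i}$ exists by the saturation of $M\restriction L$. Now $d_{\mu}$ lies in some $M_{i}$, and by (1), $m_{i}=r_{i}(d_{\mu})\in M_{i}$. This is a contradiction.
\end{proof}

Thus, for an unstable $T$ and a singular $\kappa$ with $\cf(\kappa)>|T|$, the full conclusion of Theorem \ref{thm:main} is equivalent to the simplicity of $T$.

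Proposition \ref{prop:nonsimple} does not rule out PC-exact saturation itself. Theories with SOP$_{2}$ do not have it at any singular $\kappa>|T|$ \cite[Theorem 9.30]{MS17}, and SOP$_{1}$ is equivalent to SOP$_{2}$ by Mutchnik's theorem \cite{Mut26}. In view of Fact \ref{fact:known}(1) and Corollaries \ref{cor:super} and \ref{cor:countable}, what remains for countable theories and $\kappa\geq2^{\aleph_{0}}$ is the following form of \cite[Question 6.1]{KRS23}.

\begin{question}
Which countable non-simple NSOP$_{1}$ theories, if any, have PC-exact saturation at singular cardinals of uncountable cofinality?
\end{question}

\subsection{Uncountable theories and elementary classes}

For a simple unstable $T$ and a singular $\kappa>|T|$, Theorem \ref{thm:main} and Corollary \ref{cor:super} leave one range of cofinalities undecided. It is empty when $T$ is countable.

\begin{question}
Can a simple unstable $T$ have PC-exact saturation at a singular $\kappa>|T|$ with $\omega<\cf(\kappa)<\kappa(T)$?
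\end{question}

Taking $T_{1}=T$ in Theorem \ref{thm:main}, and using \cite[Theorem 2.4]{KSS17} for stable theories, we obtain \cite[Theorem 3.3]{KSS17} in ZFC. Our proof depends on the independence theorem, so it does not cover the other known constructions of exactly saturated models.

\begin{question}
Can the set-theoretic hypotheses be removed from the results on exact saturation for non-distal NIP theories \cite[Theorem 4.10]{KSS17} and for unshreddable theories \cite[Theorem 3.9]{KRS21}?
\end{question}

\begin{thebibliography}{KRS23}

\bibitem[CW02]{CW02}
Enrique Casanovas and Frank~O. Wagner.
\newblock Local supersimplicity and related concepts.
\newblock {\em J. Symbolic Logic}, 67(2):744--758, 2002.

\bibitem[EM56]{EM56}
Andrzej Ehrenfeucht and Andrzej Mostowski.
\newblock Models of axiomatic theories admitting automorphisms.
\newblock {\em Fund. Math.}, 43:50--68, 1956.

\bibitem[KKS14]{KKS14}
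Byunghan Kim, Hyeung-Joon Kim, and Lynn Scow.
\newblock Tree indiscernibilities, revisited.
\newblock {\em Arch. Math. Logic}, 53:211--232, 2014.

\bibitem[KP97]{KP97}
Byunghan Kim and Anand Pillay.
\newblock Simple theories.
\newblock {\em Ann. Pure Appl. Logic}, 88:149--164, 1997.

\bibitem[KRS21]{KRS21}
Itay Kaplan, Nicholas Ramsey, and Saharon Shelah.
\newblock Criteria for exact saturation and singular compactness.
\newblock {\em Ann. Pure Appl. Logic}, 172(9):102992, 2021.

\bibitem[KRS23]{KRS23}
Itay Kaplan, Nicholas Ramsey, and Saharon Shelah.
\newblock Exact saturation in pseudo-elementary classes for simple and stable theories.
\newblock {\em J. Math. Log.}, 23(2), 2023. arXiv:2009.08365.

\bibitem[KSS17]{KSS17}
Itay Kaplan, Saharon Shelah, and Pierre Simon.
\newblock Exact saturation in simple and NIP theories.
\newblock {\em J. Math. Log.}, 17(1):1750001, 2017.

\bibitem[MS17]{MS17}
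Maryanthe Malliaris and Saharon Shelah.
\newblock Model-theoretic applications of cofinality spectrum problems.
\newblock {\em Israel J. Math.}, 220(2):947--1014, 2017.

\bibitem[MS19]{MS19}
Maryanthe Malliaris and Saharon Shelah.
\newblock A new look at interpretability and saturation.
\newblock {\em Ann. Pure Appl. Logic}, 170(5):642--671, 2019.

\bibitem[Mut26]{Mut26}
Scott Mutchnik.
\newblock On NSOP$_{2}$ theories.
\newblock {\em J. Eur. Math. Soc.}, 28(8):3475--3498, 2026.

\bibitem[She90]{She90}
Saharon Shelah.
\newblock {\em Classification theory and the number of non-isomorphic models}.
\newblock North-Holland, second edition, 1990.

\bibitem[TZ12]{TZ12}
Katrin Tent and Martin Ziegler.
\newblock {\em A course in model theory}, volume~40 of {\em Lecture Notes in Logic}.
\newblock Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
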